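\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\epsi}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\begin{document}
\title[The Severi inequality and the Gauss map]{The Severi inequality and the Gauss map\\ for varieties of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth complex projective variety $X$ of general type and of maximal Albanese dimension $n\ge 2$ satisfies
$$\vol(X)\ge 2\,n!\,\chi(\omega_X)+\frac{n-1}{n+1}\,\delta(X),$$
where $\delta(X)$ is the degree of the Gauss map. If $\delta(X)>0$, equality characterizes the smooth ample divisors in abelian varieties, up to birational equivalence. The inequality follows from a finer one, involving the slopes of the normal bundle, which is attained for all rational values of its parameters.
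\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth variety of general type and of maximal Albanese dimension $n\ge2$. The wedge products of holomorphic $1$-forms span a subsystem of $|K_X|$, which defines the Gauss map of $X$. Let $\delta(X)$ be the top self intersection of its moving part, computed on a model where the moving part is free. Then $0\le\delta(X)\le\vol(X)$, and $\delta(X)>0$ exactly when the Albanese image is of general type. We sharpen the Severi inequality as follows:
\smallskip

\noindent{\em If $e:=1-(\delta(X)/\vol(X))^{1/n}$, then}
$$\vol(X)\ \ge\ \frac{1+e}{1+e+\dots+e^n}\,(n+1)!\,\chi(\omega_X).$$
The coefficient of $\chi(\omega_X)$ increases from $2\,n!$ to $(n+1)!$ as $e$ decreases from $1$ to $0$, and it is optimal at both ends. Nothing is assumed on the degree of the Albanese map, on its ramification, or on the divisors that it contracts.
\medskip

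Severi's inequality $K_S^2\ge4\chi(S)$ for minimal surfaces of maximal Albanese dimension was proved by Manetti (\cite{manetti}) when $K_S$ is ample and by Pardini (\cite{pardini}) in general. Barja (\cite{barja}) and Zhang (\cite{zhang}) extended it to $\vol(X)\ge 2\,n!\,\chi(\omega_X)$. For surfaces, the case of equality is described in \cite{BPS1} and \cite{LZ}, and corrections depending on the irregularity are given in \cite{MP}, \cite{LZ} and \cite{DLL}. When the Albanese map is birational onto its image, Barja, Pardini and Stoppino (\cite{BPS2}) obtained the coefficient $\frac52\,n!$, and Du and Ling (\cite{DL}) recently proved $K_S^2\ge 6\chi(S)+2q(S)-6$ for surfaces. The work closest to ours is that of Mendes Lopes and Pardini (\cite{MP}). Using Manetti's method, they bound $K_S^2-4\chi(S)$ from below by means of wedge products of $1$-forms, for surfaces with ample canonical class.

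The inequality above is a special case of Theorem \ref{slopes}, which takes into account all the slopes of the normal bundle. For surfaces that theorem gives coefficients ranging from $4$ up to $8$ (Remark \ref{surfaces}). One expects that $\vol(X)\ge(n+1)!\,\chi(\omega_X)$ whenever the Albanese map is birational onto its image (cf.\ \cite[\S7]{BPS2}). We do not prove this, and our results do not contain the theorem of Du and Ling. Remark \ref{limit} explains the obstruction.
\medskip

The proof reduces to an inequality for a curve mapping to an abelian variety $A$ (Proposition \ref{curve}). In \cite{pardini} sections are produced by pulling back along multiplication maps of $A$. We reduce modulo $p$ and use instead the Frobenius of $A$, much as in the Frobenius proof of Lech's inequality (\cite{lech}) in local algebra. This replaces the curve by an infinitesimal thickening, whose sections are controlled by the normal bundle. The points where the curve is not immersed are handled by deforming the map, locally, to one with simple folds.
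\medskip

\noindent{\bf Notation and conventions.} Varieties are projective and, except in the proof of Proposition \ref{curve}, complex. We write $\vol(X)$ for the volume of $K_X$; for a minimal surface it is $K_X^2$. The {\em slopes} of a vector bundle on a curve are the slopes of its Harder--Narasimhan quotients, each repeated as many times as its rank. For a morphism $a\colon X\to A$ to an abelian variety and a line bundle $L$ on $X$, the {\em continuous rank} (\cite{barja}) is
$$h^0_a(L):=\min\{h^0(X,L\otimes a^*\al)\mid \al\in\Pic^0(A)\}.$$
We set $x_+:=\max\{x,0\}$.

\section{The refined Severi inequality}

The aim of this section is the following:

\begin{thm}\label{main}
Let $X$ be a smooth variety of general type and of maximal Albanese dimension $n\ge2$. Write $v=\vol(X)$, $\chi=\chi(\omega_X)$, $\delta=\delta(X)$ and $e=1-(\delta/v)^{1/n}$. Then:
\begin{equation}\label{nonlinear}
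v\ \ge\ \frac{1+e}{1+e+\dots+e^n}\,(n+1)!\,\chi .
\end{equation}
In particular:
\begin{equation}\label{linear}
v\ \ge\ 2\,n!\,\chi+\frac{n-1}{n+1}\,v^{1-\frac1n}\delta^{\frac1n}\ \ge\ 2\,n!\,\chi+\frac{n-1}{n+1}\,\delta .
\end{equation}
\end{thm}

We first set up the Gauss map. Let $X$ be a smooth variety of dimension $n$ and let $a\colon X\to A$ be a morphism to an abelian variety of dimension $q$, generically finite onto its image. Put $V:=T_0A$. After blowing up $X$, the Gauss map $x\mapsto da(T_xX)\subseteq V$ is a morphism to the Grassmannian. It gives an exact sequence of vector bundles
$$0\to T\to V\otimes\OO_X\to N\to0,$$
and $da$ factors through a generically bijective map $T_X\to T$. Let $R$ be the divisor of the determinant of this map and let $G:=\det N$. Then $K_X=G+R$, and $G$ is the free moving part of the subsystem of $|K_X|$ given by $\bigwedge^nV^*$. If $a$ is the Albanese map, then $G^n=\delta(X)$.

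The following known result allows us to replace $K_X$ by a free line bundle.

\begin{thm}[Chen--Jiang, Debarre]\label{generation}
There is an isogeny $\mu\colon A'\to A$ such that $\mu^*a_*\omega_X$ is globally generated.
\end{thm}
\begin{proof}
This is the combination of the decomposition theorem of \cite{CJ} with \cite{debarre2}. A more general statement is \cite[Theorem B]{LPS}.
\end{proof}

For free line bundles we prove:

\begin{thm}\label{slopes}
In the above situation, assume $n\ge2$. Let $L$ be a big and globally generated line bundle on $X$, and let $C$ be the intersection of $n-1$ general members of $|L|$. Let $y_1,\dots,y_{q-n}$ be the slopes of $N|_C$ divided by $L^n$, and set $\rho:=\min\{1,\,RL^{n-1}/L^n\}$. If $y_j\le1$ for all $j$, then:
\begin{equation}\label{CS}
n!\,h^0_a(L)\ \le\ \frac{L^n}{1+\rho}\int_{[0,1]^{q-n}}\Big(1-\sum_j y_ju_j\Big)_+^n\,du .
\end{equation}
\end{thm}

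For $q=n$ the integral is equal to $1$. Both theorems will be deduced from a statement about curves.

\begin{prop}\label{curve}
Let $\nu\colon C\to A$ be a nonconstant morphism from a smooth curve to an abelian variety of dimension $r+1\ge2$. Let $B$ be the divisor of zeros of $d\nu$, and define the vector bundle $N_C$ by
\begin{equation}\label{normal}
0\to T_C(B)\to T_0A\otimes\OO_C\to N_C\to0 .
\end{equation}
Fix a filtration of $N_C$ by subbundles whose quotients $E_b$ are semistable of slopes $\mu_b\ge0$. Let $\la_1\ge\dots\ge\la_r$ be the numbers $\mu_b$, each repeated $\operatorname{rk}E_b$ times. Let $c$ be an integer with $0\le c\le\min\{\deg B,\la_1\}$. Then for every line bundle $L$ of degree $d$ on $C$:
$$h^0_\nu(L)\le\int_{[0,1]^r}\Big(d-cu_1-\sum_{i=1}^r\la_iu_i\Big)_+du .$$
\end{prop}

\begin{proof}
{\em Step 1: reduction modulo $p$.}
Fix a rational number $\epsi>0$. Since $E_b$ is semistable, its twist by a $\mathbb Q$-divisor of degree $\epsi-\mu_b$ is ample (\cite[\S6.4]{laz}). Spread out $C$, $A$, $\nu$, $L$, $B$, the sequence \eqref{normal} and the filtration over a finitely generated ring. Ampleness is an open condition, so we can specialize to algebraically closed fields $k$ of arbitrarily large characteristic $p>\deg B+2$ in such a way that these twists remain ample. By semicontinuity, $h^0_\nu(L)$ does not decrease. From now on we work over $k$.

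The pull back of $E_b$ by the $h$-th iterate of Frobenius has all slopes at least $p^h(\mu_b-\epsi)$. Hence it remains globally generated after twisting by the inverse of any line bundle of degree at most $p^h(\mu_b-\epsi)-2g(C)$. Dualizing, we get:
\smallskip

\noindent$(*)$ {\em for $h\gg0$, the pull back of $E_b^*$ is a subbundle of a direct sum of line bundles of degree at most $-p^h(\mu_b-2\epsi)$.}
\medskip

{\em Step 2: a large space of sections.}
Let $F$ be the absolute Frobenius of $A$ and let $\cR:=\nu^*F_*\OO_A$. Up to twisting the field of constants, which does not affect dimensions, $F$ is an isogeny of degree $p^{r+1}$. So $F_*\OO_A$ is the direct image of the restriction of the Poincar\'e bundle $\mathcal P$ to $A\times\Gamma$, where $\Gamma\subset\Pic^0(A)$ is the kernel of the dual isogeny (\cite[(3.4)]{mukai}). The finite scheme $\Gamma$ has length $p^{r+1}$.

There is a dense open subset of $\Pic^0(A)$ over which the cohomology of $L\otimes\mathcal P$ along $C$ is locally free and commutes with base change. A general translate of $\Gamma$ is contained in it. So, after twisting $L$ by a general element of $\Pic^0(A)$, the space $U:=H^0(C,L\otimes\cR)$ satisfies:
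\begin{equation}\label{lower}
\dim U=p^{r+1}h^0_\nu(L).
\end{equation}
\smallskip

{\em Step 3: leading forms.}
We identify $\cR$ with the sheaf of rings $\OO_C^p\otimes_{\nu^{-1}\OO_A^p}\nu^{-1}\OO_A$, on which $\OO_C$ acts through $p$-th powers. Let $\mathcal I$ be the kernel of the natural homomorphism $\cR\to\OO_C$.

Let $x\in C$ be a point, of multiplicity $m-1\ge0$ in $B$. Since $m<p$, there are a formal parameter $t$ at $x$ and formal coordinates $z_0,\dots,z_r$ at $\nu(x)$ whose pull backs $f_i(t):=\nu^*z_i$ satisfy $f_0=t^m$ and $f_0'\mid f_i'$. The forms
$$\eta_i:=dz_i-(f_i'/f_0')\,dz_0,\qquad i=1,\dots,r,$$
are a frame of $N_C^*$ at $x$. The completion of $\cR$ at $x$ is the ring $\widehat\cR_x=k[[t^p]][z_0,\dots,z_r]/(z_i^p-f_i^p)$. Consider the homomorphism of $k[[t^p]]$-algebras
$$\iota_x\colon\widehat\cR_x\to k[[t]][\eta_1,\dots,\eta_r]/(\eta_1^p,\dots,\eta_r^p),\qquad z_0\mapsto t^m,\quad z_i\mapsto f_i(t)+\eta_i .$$
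Both sides are free of rank $p^{r+1}$, and $t^m$ generates $k((t))$ over $k((t^p))$. Thus $\iota_x$ becomes an isomorphism after inverting $t^p$, and then it identifies $\mathcal I$ with $(\eta_1,\dots,\eta_r)$. The $\OO_C^p$-linear derivation $\cR\to\nu^*\Omega^1_A$ induced by $d$ sends $\iota_x^{-1}(\eta_i)$ to the form $\eta_i$.

Let $\bar S$ denote the symmetric algebra modulo the $p$-th powers of linear forms. By the above, the graded ring of $\cR$ with respect to $\mathcal I$ is canonically $\bar S(N_C^*)$ at the generic point of $C$. A nonzero $s\in U$ has therefore a leading form, which is a rational section of $L^p\otimes\bar S^j(N_C^*)$ for some $j$. It is regular everywhere, because at $x$ it is the part of $\iota_x(s)$ of lowest degree in the $\eta_i$.

The filtration of $N_C$ induces one of $\bar S^j(N_C^*)$, so the leading form gives a nonzero section
\begin{equation}\label{sigma}
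\sigma\in H^0\Big(C,\ L^p\otimes\bigotimes_b\bar S^{j_b}(E_b^*)\Big)
\end{equation}
for some multidegree $(j_b)$. At each $x$ choose a frame $\zeta_1,\dots,\zeta_r$ of $N_C^*$ compatible with the filtration, with $\zeta_i$ corresponding to $\la_i$. Write $\eta_i=\sum_j g_{ij}(t)\zeta_j$. The components of $\sigma$ at $x$ are then the coefficients in $\iota_x(s)$ of the monomials $\zeta^u$ of multidegree $(j_b)$.
\medskip

{\em Step 4: restriction to a finite scheme.}
Put $\Delta:=p(d+2r\epsi)$ and $\la\cdot u:=\sum\la_iu_i$. Sums over $u$ will run over $\{0,\dots,p-1\}^r$. Let $D=\sum c_x\,x$ be a nonzero effective divisor, and let $l(u)$ be the least integer $l\ge0$ such that $l\deg D+\la\cdot u>\Delta$. Since the $\la_i$ are nonnegative,
$$Q_x:=\bigoplus_u\ k[t]/(t^{c_xl(u)})\cdot\zeta^u$$
is a quotient ring of the target of $\iota_x$. We claim that the map $U\to\bigoplus_xQ_x$, defined by local trivializations of $L$, is injective.

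Indeed, assume that $s\neq0$ is in the kernel, and let $\zeta^u$ have the multidegree of the section $\sigma$ in \eqref{sigma}. Then $\sigma$ vanishes on $l(u)D$. By $(*)$, a Frobenius pull back of the bundle in \eqref{sigma} is a subbundle of a sum of line bundles of degree at most $p^h(\Delta-\la\cdot u)$. This is less than $p^h\,l(u)\deg D$, so $\sigma=0$, a contradiction.

If $c=0$, take for $D$ a single point. We obtain $\dim U\le\sum_u l(u)$, and hence:
\begin{equation}\label{upper}
\dim U\le\sum_u(\Delta-cu_1-\la\cdot u)_++(c+1)p^r .
\end{equation}
In the next step we prove \eqref{upper} for $c>0$.
\medskip

{\em Step 5: deformation to folds.}
Choose $D\le B$ of degree $c$, and fix $x$ with $c_x>0$, so that $c_x\le m-1$. We bound the dimension of the image of $\widehat\cR_x$ in $Q_x$. This image depends only on finite jets of the $f_i$ and of the $g_{ij}$, so we may assume that they are polynomials.

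For $\beta\in k^{m-1}$ and $\gamma\in k^r$, set $w:=\prod_{j\le c_x}(t-\beta_j)$ and
$$Q^\beta:=\bigoplus_u k[t]/(w^{l(u)})\cdot\zeta^u .$$
Let $Z_0$ be the polynomial of degree $m$ with $Z_0(0)=0$ and $Z_0'=m\prod_{j<m}(t-\beta_j)$, and set
$$Z_i:=f_i(t)+\gamma_it+\sum_jg_{ij}(t)\zeta_j,\qquad i=1,\dots,r .$$
The algebras $Q^\beta$ form a vector bundle over the parameter space. The dimension of the subalgebra generated by $t^p,Z_0,\dots,Z_r$ is lower semicontinuous in $(\beta,\gamma)$, and for $(\beta,\gamma)=0$ this subalgebra is the image of $\widehat\cR_x$. So it is enough to bound its dimension for general $(\beta,\gamma)$. In that case $Q^\beta$ is the product of $c_x$ local algebras, and we bound the projection of the subalgebra to each factor.

At $t=\beta_j$ choose a parameter $\tau$ with $Z_0-Z_0(\beta_j)=\tau^2$, and subtract from each $Z_i$ its value at $\tau=\zeta=0$. Give weight $c$ to $\tau$ and weight $\la_i$ to $\zeta_i$. The local factor of $Q^\beta$ is the quotient of $k[[\tau,\zeta]]$ by the $\zeta_i^p$ and by the monomials of weight greater than $\Delta$.

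The matrix $(g_{ih}(\beta_j))$ is invertible, so $\tau,Z_1,\dots,Z_r$ are coordinates. Therefore $k[[\tau,\zeta]]=S\oplus\tau S$, where $S:=k[[\tau^2,Z_1,\dots,Z_r]]$. Write
$$\zeta_i=s_i+\tau\phi_i,\qquad s_i,\phi_i\in S .$$
Then $\tau^2,s_1,\dots,s_r$ are coordinates of $S$. The vector $(\phi_i(0))$ is a nonzero multiple of $(g_{ih}(\beta_j))^{-1}(f'(\beta_j)+\gamma)$, so $\phi_1$ is a unit because $\gamma$ is general. Hence the following elements are also coordinates of $S$:
\begin{align*}
v_0&:=s_1=\zeta_1-\tau\phi_1,\\
v_1&:=s_1^2-\tau^2\phi_1^2=\zeta_1(\zeta_1-2\tau\phi_1),\\
v_i&:=s_i-(\phi_i/\phi_1)s_1=\zeta_i-(\phi_i/\phi_1)\zeta_1\qquad(i\ge2).
\end{align*}
Since $c\le\la_1$ and $0\le\la_i\le\la_1$, the monomials occurring in $v_0$, $v_1$ and $v_i$ have weight at least $c$, $c+\la_1$ and $\la_i$, respectively.

Modulo $(\zeta_1^p,\dots,\zeta_r^p)$, every $p$-th power lies in $k[[\tau^p]]$. So the projection of our subalgebra is contained in the span of the elements
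$$\tau^{ph}\,v_0^{u_0}v_1^{u_1}\cdots v_r^{u_r},\qquad h\ge0,\quad 0\le u_0,\dots,u_r<p .$$
Such an element is zero in the local factor unless $c(ph+u_0)+cu_1+\la\cdot u\le\Delta$. The numbers $ph+u_0$ run once through the nonnegative integers. Thus the projection has dimension at most
$$\sum_u\Big(\frac1c(\Delta-cu_1-\la\cdot u)_++1\Big).$$
There are $\sum_xc_x=c$ factors in all, and \eqref{upper} follows from Step 4.

To conclude, compare \eqref{lower} with \eqref{upper} and divide by $p^{r+1}$. Letting $p\to\infty$ and then $\epsi\to0$ gives the statement.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{slopes}]
Let $X=X_n\supset\dots\supset X_1=C$ be the successive general sections by members of $|L|$. By Bertini's theorem they are smooth and irreducible. They are not contained in $R$, so $a$ is not constant on any of them, and $h^0(X_i,a^*\al)=0$ for general $\al\in\Pic^0(A)$. The restriction sequences then give $h^0_a(L)\le h^0_\nu(L|_C)$, where $\nu:=a|_C$.

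Put $d:=L^n$ and $W:=T|_C/T_C(B)$. There is an exact sequence
$$0\to W\to N_C\to N|_C\to0 .$$
The normal bundle $L|_C^{\oplus(n-1)}$ of $C$ in $X$ maps to $W$, and the map is generically bijective. So the slopes $\la_1\ge\dots\ge\la_{n-1}$ of $W$ are at least $d$. Moreover
$$\deg W=(n-1)d+RC-\deg B,$$
and in particular $RC\ge\deg B$. The slopes $dy_j$ of the globally generated bundle $N|_C$ lie between $0$ and $d$.

We apply Proposition \ref{curve} with $c:=\min\{\deg B,d\}$, using the Harder--Narasimhan filtrations of $W$ and of $N|_C$. Write $\la_1+c=d(1+\rho_1)$, and $\la_i=d(1+\rho_i)$ for $2\le i\le n-1$. Then $\rho_i\ge0$ and $\sum\rho_i=(RC-\deg B+c)/d\ge\rho$. For every real number $s\le1$ one has:
$$\int_{[0,1]^{n-1}}\Big(s-\sum_i(1+\rho_i)u_i\Big)_+du=\frac{s_+^n}{n!\prod_i(1+\rho_i)}\le\frac{s_+^n}{n!\,(1+\rho)} .$$
Taking $s=1-\sum y_ju_j$ and integrating in the remaining variables gives \eqref{CS}.
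\end{proof}

\begin{proof}[Proof of Thm.\ \ref{main}]
By generic vanishing (\cite{GL}), $\chi$ is the minimum of $h^0(K_X+\al)$ for $\al\in\Pic^0(X)$. We may assume $\chi>0$, since otherwise \eqref{nonlinear} is trivial.

Pull back the Albanese map by the isogeny of Theorem \ref{generation}. We obtain a connected \'etale cover of $X$, and $v$, $\chi$ and $\delta=G^n$ are multiplied by its degree. We replace $X$ by this cover, and we blow up so that the Gauss map is a morphism and the moving part $|M|$ of $|K_X|$ is free.

The sheaf $a_*\omega_X$ is generated by its sections, so it coincides with $a_*\OO_X(M)$. Hence $h^0_a(M)\ge\chi>0$, and it follows that $M$ is big (\cite[\S3.1]{BPS2}). The divisors $K_X-M$ and $M-G$ are effective. So $M^n\le v$, and $y:=GM^{n-1}/M^n$ satisfies $y\le1$ and $RM^{n-1}/M^n\ge1-y$.

Apply Theorem \ref{slopes} to $L=M$. Since $\sum y_j=y$, we get:
\begin{equation}\label{chain}
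n!\,\chi\le\frac{v}{2-y}\int_{[0,1]^{q-n}}\Big(1-\sum_jy_ju_j\Big)^ndu\le\frac{v}{2-y}\int_0^1(1-yu)^ndu .
\end{equation}
The second inequality is obvious if $y=0$. If $y>0$ it holds by convexity, because $\sum y_ju_j$ is a convex combination of the numbers $yu_j$.

The last term of \eqref{chain} is equal to $v\,\Phi(1-y)/(n+1)$, where
$$\Phi(t):=\frac{1+t+\dots+t^n}{1+t}=1+\frac{t^2}{1+t}\,(1+t+\dots+t^{n-2})$$
is increasing on $[0,1]$. The Khovanskii--Teissier inequality (\cite[\S1.6]{laz}) gives $y\ge(G^n/M^n)^{1/n}\ge1-e$. So $(n+1)!\,\chi\le v\,\Phi(e)$, which is \eqref{nonlinear}.

Finally, $\Phi(e)\le1+\frac{n-1}2e$, because $e^2/(1+e)\le e/2$. Hence $2\,n!\,\chi\le v\big(1-\frac{n-1}{n+1}(1-e)\big)$, and \eqref{linear} follows.
\end{proof}

\begin{rem}\label{surfaces}
For a minimal surface $S$ of general type and maximal Albanese dimension, the first inequality in \eqref{chain} reads:
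$$K_S^2\ \ge\ \frac{24\,(2-y)}{3\,(2-y)^2+\sum_jy_j^2}\ \chi(S).$$
For $y=0$ this is the Severi inequality. For $y=1$ the coefficient is $24/(3+\sum y_j^2)$. It is at least $6$, and it approaches $8$ when all the slopes are small.
\end{rem}

\section{The cases of equality}

A double cover of an abelian variety branched on a smooth ample divisor has $\delta=0$ and $v=2\,n!\,\chi$. A smooth ample divisor in an abelian variety has $v=\delta=(n+1)!\,\chi$. Both give equality throughout Theorem \ref{main}. The second example is characterized by this property:

\begin{prop}\label{equality}
In the situation of Theorem \ref{main}, assume that $\delta>0$ and $v=2\,n!\,\chi+\frac{n-1}{n+1}\delta$. Then the Albanese map embeds the canonical model of $X$ as a smooth ample divisor.
\end{prop}

\begin{proof}
By \eqref{linear} we have $v=\delta=(n+1)!\,\chi$. So $y=1$, and equality holds throughout \eqref{chain}. By strict convexity only one of the $y_j$ is nonzero. Thus $N|_C$ has a quotient bundle of rank $q-n-1$ and degree $0$, which is trivial since it is globally generated. This gives $q-n-1$ independent $1$-forms of $A$ whose pull back to $C$ is zero. On the other hand, $1$-forms restrict injectively to $C$, by Kawamata--Viehweg vanishing and Hodge symmetry. Hence $q=n+1$.

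We return to the original variety. Let $Y$ be its canonical model (\cite{BCHM}) and let $f\colon Y\to A$ be the Albanese morphism. On the normalization $\widehat Y$ of the graph of the Gauss map of $Y$, the divisor $K_Y+G$ is ample, and $E:=K_Y-G$ is an effective $\mathbb Q$-divisor. All the terms in
$$0=v-\delta=\sum_iE\,K_Y^i\,G^{n-1-i}$$
are nonnegative, so $E(K_Y+G)^{n-1}=0$ and $E=0$. Then $K_Y=G$ is ample on $\widehat Y$. It follows that $\widehat Y=Y$, that the Gauss map is finite, and that the tangent sheaf of $Y$ is the vector bundle $T$. A variety with canonical singularities and locally free tangent sheaf is smooth (\cite[Theorem 6.1]{GKKP}). So $Y$ is smooth and $f$ is an immersion.

To see that $f$ is injective we use a connectedness argument in the style of \cite{debarre1}. The difference map $\psi\colon Y\times Y\to A$ is smooth outside the set of pairs with the same Gauss image. This set has codimension $n\ge2$. By purity of the branch locus, the finite part of the Stein factorization of $\psi$ is \'etale. It is trivial, since $\psi$ is surjective on fundamental groups. So $\psi^{-1}(0)=Y\times_AY$ is connected. The diagonal is open and closed in it, because $f$ is unramified. Hence $f$ is an embedding, and the divisor $Y$ is ample because $Y^{n+1}=K_Y^n>0$.
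\end{proof}

Theorem \ref{slopes} cannot be improved for any rational value of its parameters:

\begin{prop}\label{sharp}
Given $q\ge n\ge2$ and rational numbers $y_1,\dots,y_{q-n}\in(0,1]$ and $\rho\in[0,1]$, there are $X$, $a$ and $L$ with these invariants for which \eqref{CS} is an equality.
\end{prop}

\begin{proof}
Write $y_j=b_j/m$ and $\rho=l/m$ with integers $b_j$, $l$, $m$. Let $H$ be very ample on an abelian variety $A$ of dimension $q$. Let $Y\subseteq A$ be a general complete intersection of members of the systems $|b_jH|$, and put $h:=H^nY=H^q\prod b_j$. The Koszul resolution of $\OO_Y$ gives:
\begin{align*}
h^0_a(mH|_Y)&=\frac{H^q}{q!}\sum_{J}(-1)^{|J|}\Big(m-\sum_{j\in J}b_j\Big)_+^q\\
&=\frac{m^nh}{n!}\int_{[0,1]^{q-n}}\Big(1-\sum_jy_ju_j\Big)_+^ndu,
\end{align*}
where $J$ runs over the subsets of $\{1,\dots,q-n\}$.

If $l=0$, take $X=Y$ and $L=mH$. If $l>0$, let $X$ be the blow up of $Y$ along the intersection of general members of $|lH|$ and $|(m+l)H|$. Its exceptional divisor is $R$, and $L:=(m+l)H-R$ is globally generated. The variety $X$ is a divisor of class $\xi+lH$ in $\pp(\OO_Y\oplus\OO_Y(mH))$, where $\xi$ is the tautological class, and $L=\xi|_X$. From $\xi^2=mH\xi$ we get
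$$L^n=(1+\rho)\,m^nh,\qquad HL^{n-1}=L^n/m .$$
So $RL^{n-1}=\rho L^n$, and the slopes of $N|_C=\bigoplus\OO_C(b_jH)$ are the numbers $y_jL^n$. Since $L-mH$ is effective, $h^0_a(L)\ge h^0_a(mH|_Y)$, and \eqref{CS} is an equality.
\end{proof}

For $l=0$ and $m=\sum b_j$ one has $L=K_X$. So the first inequality in \eqref{chain} is attained by these complete intersections, in every codimension.

\begin{rem}\label{limit}
In the last construction take $q=n+1$, $0<l<m$ and $b_1=m-l$. Then $a$ is birational onto its image and $K_XL^{n-1}=L^n$, but $L^n<(n+1)!\,h^0_a(L)$. This does not contradict the expected inequality for birational Albanese maps, because $K_X-L$ is not pseudoeffective. It shows that a proof of that inequality must use more about $M$ than its freeness and the numerical condition $K_XM^{n-1}\ge M^n$. We do not know the best coefficient in \eqref{nonlinear} for $0<e<1$.
\end{rem}

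\end{document}
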